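\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wU}{\widetilde U}

\begin{document}

\title{Burning densities for a growing grid in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider graph burning on the growing grids $[-f(n),f(n)]^d\cap\Z^d$. At each time $n$ the fire spreads to all neighbours and one more vertex may be ignited. The problem is to find the set of limiting densities that the burning set can have. For the critical growth $f(n)\sim cn^{(d+1)/d}$ we prove that this set is a closed interval $[0,\phi(c,d)]$, as conjectured by Barrett, Gunderson, Nir and Pra{\l}at, and we identify $\phi(c,d)$ through a \emph{variational formula} over stationary marked point processes. The formula returns the known value for $d=2$. For every $d\geq3$ it shows that the natural extension of that value is \emph{not} achievable. We also settle the two other parts of their conjecture, on linear and on intermediate growth, both of which need a correction. Finally, we give a necessary and sufficient condition on $f$ for density one to be achievable and, for superlinear growth in the plane, for some positive density to be achievable.

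\medskip\noindent
\emph{MSC 2020.} 05C57, 60D05, 60G55, 52C17.
\end{abstract}

\setcounter{section}{-1}
\section{Outline}

Section~\ref{s:model} contains the model, the conjecture and our main result, a variational formula for the largest burning density at critical growth. Section~\ref{s:regimes} describes the other growth regimes and the behaviour of the critical constant. In Section~\ref{s:key} we pass to the continuum, cut space into cells that burn almost independently, and show that the variational problem has a maximizer. The variational formula is proved in Section~\ref{s:proofmain} and the remaining theorems in Section~\ref{s:proofrest}. Appendix~\ref{s:app} supplies a uniform law of large numbers that is used twice.

For background on the burning of a fixed graph, see Bonato, Janssen and Roshanbin~\cite{BJR}.

\section{Model and variational formula}\label{s:model}

The model is set up in Section~\ref{ss:model} and the main theorem is stated in Section~\ref{ss:var}. Section~\ref{ss:disc} compares it with earlier work.

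\subsection{Model}\label{ss:model}

Throughout, $d\geq2$ is fixed and $\N=\{1,2,\dots\}$. We write $\|\cdot\|$ for the $\ell^1$-norm on $\R^d$, $\dist$ for the associated distance, $|\cdot|$ for Lebesgue measure and $\#$ for cardinality. The closed $\ell^1$-ball $D(x,r)$ has volume $\omega r^d$, where $\omega=2^d/d!$.

\medskip\noindent
{\bf Growing grids.}
A \emph{growth function} is a non-decreasing map $f\colon\N\to\N$ that is strictly increasing from some $n_0$ onwards. It is \emph{superlinear} if $f(n)/n\to\infty$. Put $Q_n=[-f(n),f(n)]^d$, and let $G_n$ be the nearest-neighbour graph on $Q_n\cap\Z^d$.

\medskip\noindent
{\bf Burning.}
An \emph{activator sequence} is a sequence $(v_n)_{n\in\N}$ with $v_n\in Q_n\cap\Z^d$. Its burning sets are
\begin{equation}
B_1=\{v_1\},\qquad B_{n+1}=N_{G_{n+1}}[B_n]\cup\{v_{n+1}\},
\end{equation}
where $N_G[\cdot]$ is the closed neighbourhood in $G$. The vertex $v_n$ may be burning already, which amounts to skipping a turn.

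\medskip\noindent
{\bf Densities.}
The \emph{burning density} of an activator sequence is
\begin{equation}\label{density}
\lim_{n\to\infty}\frac{\#B_n}{(2f(n)+1)^d},
\end{equation}
when the limit exists. The \emph{lower density} is the corresponding $\liminf$. We denote by $\cP(f)\subset[0,1]$ the set of all burning densities.

\subsection{The variational formula for the largest density}\label{ss:var}

Barrett, Gunderson, Nir and Pra{\l}at \cite[Conjecture~5.1]{BGNP} proposed the following picture for $d\geq3$.
\begin{itemize}
\item[(A)] If $f(n)=\lceil cn\rceil$ with $c\geq1$, then $\cP(f)=[1/(2c^d),1]$.
\item[(B)] If $f$ is superlinear and $f(n)=o(n^{(d+1)/d})$, then $\cP(f)=[0,1]$.
\item[(C)] If $f(n)=\lceil cn^{(d+1)/d}\rceil$ with $c>0$, then $\cP(f)=[0,\phi(c,d)]$ for some constant $\phi(c,d)$.
\end{itemize}
Theorem~\ref{t:main} proves (C) and identifies the constant. We return to (A) and (B) in Section~\ref{s:regimes}.

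A \emph{pattern} is a point process $\xi$ on $\R^d\times[1,\infty)$ whose law is invariant under translations of $\R^d$. It need not be ergodic or simple. A point $(x,u)\in\xi$ stands for a fire lit at position $x$ at time $u$. With $\Lambda_\xi(I)=\E[\xi([0,1)^d\times I)]$, define
\begin{equation}
\cost(\xi)=\int_{[1,\infty)}\frac{\Lambda_\xi(du)}{u},\qquad
T(\xi)=\min_{(x,u)\in\xi}\big(u+\|x\|\big)\in[1,\infty].
\end{equation}
Thus $T(\xi)$ is the time at which the origin catches fire, and $T(\emptyset)=\infty$. For $\gamma\geq0$, let
\begin{equation}\label{Phi}
\Phi(\gamma)=\sup\Big\{\E\big[T(\xi)^{-(d+1)}\big]\colon\ \xi\text{ is a pattern with }\cost(\xi)\leq\gamma\Big\}.
\end{equation}

\begin{theorem}\label{t:main}{\bf [variational formula]}
Let $f(n)\sim cn^{(d+1)/d}$ with $c\in(0,\infty)$. Then
\begin{equation}\label{main}
\cP(f)=[0,\phi(c,d)],\qquad \phi(c,d)=\Phi(\gamma),\qquad \gamma=\frac1{(d+1)(2c)^d}.
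\end{equation}
No activator sequence has lower density larger than $\phi(c,d)$.
\end{theorem}

\subsection{Discussion}\label{ss:disc}

{\bf Earlier work.}
Burning on growing grids was introduced by Bonato, Gunderson and Shaw~\cite{BGS}. In the plane they found the densities $[1/(2c^2),1]$ for linear growth and located the threshold for positive density at $n^{3/2}$. They also gave some extensions to higher dimensions. For $d=2$ and $f(n)=\lceil cn^\alpha\rceil$, it is shown in \cite{BGNP} that $\cP(f)=[0,1]$ when $1<\alpha<3/2$, and that $\cP(f)=[0,(1+\sqrt6\,c)^{-2}]$ when $\alpha=3/2$.

What is special about the plane is that $\ell^1$-balls tile it, so that fires can avoid each other until nothing is left to burn. For $d\geq3$ overlap is unavoidable. It has to be balanced over all ages of the fires at once, because \eqref{density} concerns all large times.

\medskip\noindent
{\bf Meaning of the formula.}
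At time $n$ the fires have radius at most $n\ll f(n)$. A region of intermediate size therefore enters the grid essentially at one moment $t$, and can be given its own pattern, dilated by $t$ in space and time. A point of that region catches fire at time $tT$. The grid at time $n/T$ is a fraction $T^{-(d+1)}$ of the grid at time $n$, which explains the functional in \eqref{Phi}. Likewise, the fires with mark $u$ that are lit by time $n$ belong to regions that entered by time $n/u$, which explains the weight $1/u$. A general activator sequence has no such self-similarity. We produce it by averaging with weights that are uniform in $\log t$.

\medskip\noindent
{\bf Related ideas.}
A pattern is a birth-and-growth model of the type studied by Johnson and Mehl~\cite{JM}, except that we optimize over the births. Expressing a limit constant as an optimum over stationary objects is a principle of the objective method of Aldous and Steele~\cite{AS}. The star-shapedness argument in Section~\ref{ss:planar} is the one behind Kneser's inequality for parallel volumes~\cite{Kn}.

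\section{Growth regimes}\label{s:regimes}

Section~\ref{ss:general} deals with linear growth and with general growth functions. Section~\ref{ss:fine} deals with the constant $\phi(c,d)$.

\subsection{General structure}\label{ss:general}

The linear regime is elementary. It shows that the left endpoint in (A) is incorrect for every $d\geq3$.

\begin{theorem}\label{t:linear}{\bf [linear growth]}
If $f(n)/n\to c\in[1,\infty)$, then $\cP(f)=[1/(d!\,c^d),1]$.
\end{theorem}

Section~5 of \cite{BGNP} also asks for necessary and sufficient conditions on $f$ under which $\cP(f)$ is non-empty, or meets $(0,1)$. The relevant time scale is
\begin{equation}
\tau(n)=f(n)^{d/(d+1)},
\end{equation}
the order of the time needed to burn the fixed graph $G_n$.

\begin{theorem}\label{t:general}{\bf [general growth]}
(a) If $f$ is superlinear, then $\cP(f)$ is an interval containing $0$.\\
(b) For every growth function, $1\in\cP(f)$ if and only if
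\begin{equation}\label{SN}
\lim_{n\to\infty}\frac{f(n+\lceil\tau(n)\rceil)}{f(n)}=1.
\end{equation}
In particular, a superlinear $f$ satisfies $\cP(f)=[0,1]$ if and only if \eqref{SN} holds.
\end{theorem}

Hence (B) is true precisely for those $f$ that satisfy \eqref{SN}. These include all regularly varying $f$ in the range of (B), because there $\tau(n)=o(n)$. They do not include $f(n)=n+\lfloor2^{\alpha\lfloor\log_2n\rfloor}\rfloor$ with $1<\alpha<(d+1)/d$. That some regularity is needed was already observed in \cite{BGNP}.

\begin{theorem}\label{t:planar}{\bf [positive density in the plane]}
Let $d=2$ and let $f$ be superlinear. Then $\cP(f)$ meets $(0,1)$ if and only if there are a constant $L\geq1$ and numbers $g_n\geq0$ such that
\begin{equation}\label{gcond}
g_{n+1}\leq g_n+L\quad\text{and}\quad g_n\leq L\tau(n)\quad\text{for all }n,\qquad \sum_{m\leq n}g_m^2\sim f(n)^2.
\end{equation}
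\end{theorem}

For example, let $f$ be the rounded square root of the function that interpolates $n^3$ linearly between powers of $2$. Then $f(n)\asymp n^{3/2}$ and $f(n+o(n))\sim f(n)$, and yet $\cP(f)=\{0\}$. Indeed, for any fixed small $\varepsilon>0$, the averages of $g_m^2$ over the $\varepsilon2^k$ times before and after $2^k$ would be asymptotic to $7\cdot4^{k-1}$ and $7\cdot4^k$. This contradicts the first inequality in \eqref{gcond} when $\varepsilon$ is small compared to $1/L$.

We do not have a counterpart of Theorem~\ref{t:planar} for $d\geq3$, or for general $f$ with $\liminf f(n)/n<\infty$.

\subsection{Fine structure at critical growth}\label{ss:fine}

With $\gamma$ as in \eqref{main}, let $R$ be the radius of a ball of volume $1/\gamma$:
\begin{equation}
R=c\,\big((d+1)!\big)^{1/d},\qquad \gamma\omega R^d=1.
\end{equation}
Let $q_d$ be the infimum of $\E[\dist(0,\zeta)]$ over all stationary point processes $\zeta$ on $\R^d$ of intensity at most $1$.

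\begin{theorem}\label{t:fine}{\bf [the critical constant]}
(a) For all $c>0$,
\begin{equation}\label{bounds}
(1-e^{-1})(1+R)^{-d}\leq\phi(c,d)\leq(1+R)^{-d}.
\end{equation}
(b) The upper bound is an equality for $d=2$. It is strict for all $d\geq3$ and $c>0$.\\
(c) $\phi(c,d)\sim R^{-d}$ as $c\to\infty$, and $1-\phi(c,d)\sim2(d+1)^{1+1/d}q_d\,c$ as $c\downarrow0$.\\
(d) $\phi(c,d)$ is a continuous, strictly increasing and concave function of $c^{-d}$.
\end{theorem}

For $d=2$ we have $R=\sqrt6\,c$, so that (b) recovers the value in \cite{BGNP}. For $d\geq3$ we do not obtain a closed form. By (c), any such form would determine $q_d$, which is the stationary version of the quantization coefficient of the $\ell^1$-norm (see Graf and Luschgy~\cite{GL}).

\section{Key ingredients}\label{s:key}

In Section~\ref{ss:cont} burning sets are replaced by unions of balls, and in Section~\ref{ss:cells} each ball is confined to a cell. Section~\ref{ss:Phi} collects the basic properties of $\Phi$.

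\subsection{Passage to the continuum}\label{ss:cont}

A \emph{scheme} is a family of ignitions $(x_i,t_i)\in\R^d\times[1,\infty)$ with $x_i\in Q_{\lfloor t_i\rfloor}$, finitely many in each bounded time interval. It is \emph{sequential} if the $t_i$ are distinct integers. Its burnt region at time $n$ is
\begin{equation}
U_n=\bigcup_{i\colon t_i\leq n}D(x_i,n-t_i).
\end{equation}
An activator sequence defines the sequential scheme $(v_s,s)_{s\in\N}$. For $n\geq s\geq n_0$ we have $D(v_s,n-s)\subset Q_n$, so a fire lit from time $n_0$ onwards is never obstructed by the boundary. Therefore
\begin{equation}\label{sandwich}
\Z^d\cap\bigcup_{n_0\leq s\leq n}D(v_s,n-s)\ \subset\ B_n\ \subset\ \Z^d\cap U_n.
\end{equation}

\begin{lemma}\label{l:cont}
Every activator sequence satisfies $\#B_n=|U_n|+O(n^d)$. Conversely, for every sequential scheme there is an activator sequence with $\#B_n=|U_n|+O(n^d)$.
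\end{lemma}

\begin{proof}
The first $n_0$ balls contain $O(n^d)$ lattice points. The boundary of each of the at most $n$ balls meets $O(n^{d-1})$ unit cubes centred at lattice points. Together with \eqref{sandwich} this gives the first claim. For the second, move each $x_i$ to a nearest lattice point, which lies in $Q_{t_i}$, and activate the origin at all unused times. The moves change each ball by volume $O(n^{d-1})$, and the added fires stay in $D(0,n)$.
\end{proof}

For superlinear $f$ the error $O(n^d)$ is $o(f(n)^d)$. We may then work with sequential schemes and the ratio $|U_n|/|Q_n|$.

\subsection{Cells}\label{ss:cells}

Let $f$ be superlinear. Then $\eta_k=\sup\{n/f(n)\colon f(n)\geq2^{k-1}\}$ tends to $0$. Fix integers $j_k$ with
\begin{equation}\label{jk}
0\leq j_k\leq k/4,\qquad j_k\to\infty,\qquad 2^{j_k}\eta_k\to0.
\end{equation}
For $k\geq0$, partition the \emph{shell}
\[
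A_k=[-2^{k+1},2^{k+1})^d\setminus[-2^k,2^k)^d
\]
into $M_k=(4^d-2^d)2^{dj_k}$ half-open cubes of side $2^{k-j_k}$. These cubes and $[-1,1)^d$ are the \emph{cells}. The cell containing $y$ is denoted by $C(y)$. The cells that meet $Q_n$ have side $o(f(n))$, uniformly. We will often use that, for $p>0$,
\begin{equation}\label{geom}
\varepsilon_k\to0\quad\Longrightarrow\quad\sum_{k\colon A_k\cap Q_n\neq\emptyset}\varepsilon_k2^{kp}=o(f(n)^p).
\end{equation}
Define the \emph{confined} burnt region of a scheme and the boundary layer of the cells by
\begin{align}
\wU_n&=\bigcup_{i\colon t_i\leq n}\big(D(x_i,n-t_i)\cap C(x_i)\big),\\
\Gamma_n&=\big\{y\colon\ \|y\|_\infty\leq2f(n),\ \dist(y,\R^d\setminus C(y))\leq n\big\}.
\end{align}

\begin{lemma}\label{l:cells}
We have $|\Gamma_n|=o(f(n)^d)$. Consequently, $|U_n|=|\wU_n|+o(f(n)^d)$ for every scheme.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. The points with $\|y\|_\infty\leq\varepsilon f(n)$ have volume $(2\varepsilon f(n))^d$. The rest of $\Gamma_n$ lies in the shells with $\varepsilon f(n)/2\leq2^k\leq2f(n)$, whose total volume is at most $(8f(n))^d$. For these $k$ we have $n\leq\eta_kf(n)\leq2^{k+1}\eta_k/\varepsilon$. So $\Gamma_n$ occupies at most a fraction
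\[
2dn\,2^{j_k-k}\leq4d\,2^{j_k}\eta_k/\varepsilon
\]
of each of their cells. Let $n\to\infty$ and then $\varepsilon\downarrow0$. The second claim follows because $U_n\setminus\wU_n\subset\Gamma_n$ once $n\leq f(n)$.
\end{proof}

\subsection{Existence of an optimal pattern}\label{ss:Phi}

Abbreviate $J(\xi)=\E[T(\xi)^{-(d+1)}]$.

\begin{lemma}\label{l:Phi}
The function $\Phi$ is non-decreasing and concave, and is continuous on $(0,\infty)$. For every $\rho\in[0,\Phi(\gamma)]$ there is a pattern with $\cost(\xi)\leq\gamma$ and $J(\xi)=\rho$.
\end{lemma}

\begin{proof}
Both $J$ and $\cost$ are affine in the law of $\xi$, and $0\leq J\leq1$. This gives the first claim.

Endow the counting measures on $\R^d\times[1,\infty)$ with the vague topology. If $\cost(\xi)\leq\gamma$, then $\Lambda_\xi([1,K])\leq K\gamma$. Hence the masses that such patterns give to any fixed compact set are tight, which implies that their laws are relatively compact \cite[Chapter~16]{Ka}. Weak limits of patterns are patterns. The cost is lower semicontinuous, because it is the supremum of
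\[
\E\int\psi(x)\chi(u)u^{-1}\,\xi(dx,du)
\]
over continuous, compactly supported $\psi\geq0$ and $0\leq\chi\leq1$ with $\int\psi=1$. Since $(x,u)\mapsto u+\|x\|$ is continuous and has compact sublevel sets, $\{T\leq t\}$ is closed and $\{T<t\}$ is open for every finite $t$. So $T^{-(d+1)}$ is bounded and continuous, and the supremum in \eqref{Phi} is attained. Mixing a maximizer with the empty pattern gives all smaller values.
\end{proof}

\section{Proof of Theorem~\ref{t:main}: variational formula}\label{s:proofmain}

In this section $f(n)\sim cn^{(d+1)/d}$ and $\gamma$ is as in \eqref{main}. Section~\ref{ss:keyprop} reduces the theorem to two propositions, which are proved in Sections~\ref{ss:upper} and~\ref{ss:lower}.

\subsection{Key propositions}\label{ss:keyprop}

\begin{proposition}\label{p:upper}
Every activator sequence has lower density at most $\Phi(\gamma)$.
\end{proposition}

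\begin{proposition}\label{p:lower}
If $\xi$ is a pattern with $\cost(\xi)\leq\gamma$, then $J(\xi)\in\cP(f)$.
\end{proposition}

Theorem~\ref{t:main} follows from these propositions and Lemma~\ref{l:Phi}.

\medskip\noindent
{\bf Additional notation.}
For a cell $C$, let
\[
t_C^-=\min\{n\colon C\cap Q_n\neq\emptyset\},\qquad t_C^+=\min\{n\colon C\subset Q_n\}.
\]
Since the cells meeting $Q_n$ have side $o(f(n))$, we have, as $t\to\infty$,
\begin{equation}\label{V}
V^\pm(t):=\sum_{C\colon t_C^\pm\leq t}|C|\ \sim\ (2c)^dt^{d+1}=\frac{t^{d+1}}{(d+1)\gamma}.
\end{equation}
Integration by parts gives
\begin{equation}\label{WH}
W(t):=\sum_{C\colon t_C^-\leq t}\frac{|C|}{(t_C^-)^{d+1}}\sim\frac{\log t}{\gamma},\qquad
H(t):=\sum_{C\colon t_C^+\leq t}\frac{|C|}{(t_C^+)^{d}}\sim\frac t\gamma.
\end{equation}
These functions vanish for $t<1$. In particular, $V^+(t)/t^{d+1}$ and $H(t)/t$ are bounded on $(0,\infty)$.

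\subsection{Proof of Proposition~\ref{p:upper}}\label{ss:upper}

Let $(v_s)$ have lower density $\rho$. Fix $N\in\N$ and write $t_C=t_C^-$.

\subsubsection{Step 1: one pattern per cell}

Let $C$ be a cell with $t_C\leq N$. Take the ignitions $(v_s,s)$ with $v_s\in C$ and $s\leq N$. Repeat them periodically in space, with $C$ as fundamental domain. Move the origin to a uniformly chosen point of $C$, and divide positions and times by $t_C$. Since $v_s\in C$ forces $s\geq t_C$, the result is a pattern $\xi_C$. Put $w_C=|C|/t_C^{d+1}$ and
\[
\sigma(y)=\min\big\{s+\|y-v_s\|\colon\ s\leq N,\ v_s\in C(y)\big\}\in[1,\infty].
\]
Each ignition in $C$ contributes intensity $t_C^d/|C|$ at the mark $s/t_C$. The periodic copies can only decrease $T$. Therefore
\begin{equation}\label{percell}
w_C\cost(\xi_C)=\sum_{s\leq N\colon v_s\in C}\frac1s,\qquad
w_CJ(\xi_C)\geq\int_C\sigma(y)^{-(d+1)}\,dy.
\end{equation}

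\subsubsection{Step 2: averaging over the cells}

Let $\xi^N$ be the pattern that equals $\xi_C$ with probability $w_C/W(N)$. By \eqref{WH} and \eqref{percell},
\begin{equation}\label{costN}
\cost(\xi^N)=\frac1{W(N)}\sum_{s\leq N}\frac1s\ \longrightarrow\ \gamma,\qquad N\to\infty.
\end{equation}
We have $\sigma=\infty$ on the cells with $t_C>N$, and $\{\sigma\leq n\}=\wU_n$ for $n\leq N$. Lemmas~\ref{l:cont} and~\ref{l:cells} give $|\wU_n|\geq(\rho-o(1))\,n^{d+1}/((d+1)\gamma)$. Hence
\begin{equation}
W(N)J(\xi^N)\geq\int_{\R^d}\sigma(y)^{-(d+1)}dy
\geq\int_1^N(d+1)\,t^{-(d+2)}\,|\wU_{\lfloor t\rfloor}|\,dt
\geq(\rho-o(1))\frac{\log N}\gamma.
\end{equation}
Thus $\rho\leq\Phi(\cost(\xi^N))+o(1)$. The claim follows from \eqref{costN} and the continuity of $\Phi$. \qed

\subsection{Proof of Proposition~\ref{p:lower}}\label{ss:lower}

Now write $t_C=t_C^+$, $\Lambda=\Lambda_\xi$ and $T=T(\xi)$. Put $\beta=\cost(\xi)/\gamma\in[0,1]$ and $b_k=2^{kd/(d+1)}$.

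\subsubsection{Step 1: filling the cells}

Let $\xi^C$ be independent copies of $\xi$, one for each cell. Given a cutoff $K\geq1$, place in $C$ the ignitions
\begin{equation}
(t_Cx,\,t_Cu)\qquad\text{with }(x,u)\in\xi^C,\quad t_Cx\in C,\quad u\leq K.
\end{equation}
They occur no earlier than $t_C$, so they satisfy the constraint in the definition of a scheme. Let $N_k(n)$ be the number of ignitions in $A_k$ up to time $n$.

For $C\subset A_k$ we have $t_C\asymp b_k$, so the cube $C/t_C$ has volume of order $b_k/M_k$. Its side is of order $2^{k/(d+1)-j_k}$. This tends to infinity by \eqref{jk}, because $\eta_k\asymp2^{-k/(d+1)}$. It follows that $M_k/b_k$ times the number of ignitions in $C$ is at most a constant times an average of variables distributed as $\xi([0,1)^d\times[1,K])$. For fixed $K$ that variable is integrable, so all such averages form a uniformly integrable family.

We can therefore apply Lemma~\ref{l:LLN} to the rescaled counts in the cells of $A_k$. We can also apply it to the functions $n\mapsto|\wU_n\cap C|/|C|$, which are bounded by $1$. For fixed $K$, with probability tending to $1$ as $k\to\infty$, we get
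\begin{equation}\label{good}
\sup_n\big|N_k(n)-\E N_k(n)\big|\leq\frac{b_k}K,\qquad
\sup_n\big||\wU_n\cap A_k|-\E|\wU_n\cap A_k|\big|\leq\frac{2^{kd}}K.
\end{equation}
Choose cutoffs $K_k\to\infty$ so slowly that, for all large $k$, \eqref{good} has positive probability with $K=K_k$. Use the cutoff $K_k$ in $A_k$ and fix a realization that satisfies \eqref{good}. Leave the finitely many remaining cells empty. Let $N(n)=\sum_kN_k(n)$. Only the shells meeting $Q_n$ contribute at time $n$. By \eqref{geom}, the resulting deterministic scheme satisfies
\begin{equation}\label{det}
N(n)=\E N(n)+o(n),\qquad|\wU_n|=\E|\wU_n|+o(n^{d+1}),
\end{equation}
where the expectations refer to the random scheme with cutoffs $K_k$.

\subsubsection{Step 2: number of fires and burnt volume}

The expected number of ignitions in $C\subset A_k$ up to time $n$ is $|C|\,t_C^{-d}\Lambda([1,K_k\wedge(n/t_C)])$. For every fixed $K$, summation over $C$ gives
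\[
\int_{[1,K]}H(n/u)\,\Lambda(du)-O(1)\ \leq\ \E N(n)\ \leq\ \int_{[1,\infty)}H(n/u)\,\Lambda(du).
\]
By \eqref{WH}, \eqref{det} and dominated convergence,
\begin{equation}\label{count}
N(n)=\beta n+o(n).
\end{equation}

Next fix $\varepsilon>0$. Let $y\notin\Gamma_n$ with $\|y\|_\infty\geq\varepsilon f(n)$, and let $C=C(y)\subset A_k$. We claim that, for $n$ large and uniformly in such $y$,
\begin{equation}\label{prob}
\P(y\in\wU_n)=\P(T\leq n/t_C).
\end{equation}
If $t_C>n$, then both sides vanish. Otherwise $y\in Q_n$, so that $D(y,n)\subset C$. Moreover, $n/t_C$ is bounded in terms of $\varepsilon$ and is therefore at most $K_k$. Neither the restriction to $C$ nor the cutoff then removes an ignition that would reach $y$ by time $n$, and \eqref{prob} follows from stationarity.

The right-hand side of \eqref{prob} integrates over $y\in\R^d$ to $\E[V^+(n/T)]$. Since $\varepsilon$ is arbitrary, Lemma~\ref{l:cells}, \eqref{det}, \eqref{V} and dominated convergence yield
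\begin{equation}\label{vol}
|U_n|=\E[V^+(n/T)]+o(n^{d+1})=\big(J(\xi)+o(1)\big)(2c)^dn^{d+1}.
\end{equation}

\subsubsection{Step 3: one fire per turn}

List the ignitions so that $t_1\leq t_2\leq\cdots$. Postpone the $i$-th of them to the time $s_i$ defined by
\[
s_1=\lceil t_1\rceil,\qquad s_i=\max\{s_{i-1}+1,\lceil t_i\rceil\}=\max_{j\leq i}\big(\lceil t_j\rceil+i-j\big).
\]
This gives a sequential scheme. Put $N(0)=0$ and $\Delta_n=\max_{m\leq n}|N(m)-\beta m|$, which is $o(n)$ by \eqref{count}. If $j\leq i$ and $t_i\leq n$, then, because $\beta\leq1$,
\[
i-j\leq N(\lceil t_i\rceil)-N(\lceil t_j\rceil-1)\leq t_i-t_j+2+2\Delta_n.
\]
Hence $0\leq s_i-t_i\leq2\Delta_n+3$. At time $n$ each of the $O(n)$ balls has lost volume $O(n^{d-1}(\Delta_n+1))$. So \eqref{vol} remains true for the sequential scheme, and Lemma~\ref{l:cont} gives $J(\xi)\in\cP(f)$. \qed

\section{Growth regimes: proof of Theorems~\ref{t:linear}--\ref{t:fine}}\label{s:proofrest}

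\subsection{Proof of Theorem~\ref{t:linear}}

By \eqref{sandwich}, the fire lit at time $n_0$ alone gives lower density at least $\omega/(2c)^d=1/(d!\,c^d)$.

For the converse, let $K=D(0,\lambda)\cap[-c,c]^d$ with $\lambda\in[1,dc]$. This set is convex and contains $D(0,1)$. As $\lambda$ varies, $|K|$ takes all values in $[\omega,(2c)^d]$. For each $k$ choose an $O(1/k)$-net of $K$ with at most $k^d$ points. Let $z_s$ run through this net, with repetitions, for $k^{d+1}\leq s<(k+1)^{d+1}$. Let $v_s$ be a point of $Q_s\cap\Z^d$ nearest to $sz_s$, so that $\|v_s-sz_s\|=o(s)$.

Since $sK+D(0,n-s)\subset nK$, the set $B_n$ lies within distance $o(n)$ of $nK$. On the other hand, fix $\varepsilon\in(0,1)$. For every $y\in K$ there is an $s=(1-\varepsilon)n+o(n)$ with $\|z_s-y\|=o(1)$, uniformly in $y$. Then $(1-\varepsilon)ny\in D(v_s,n-s)$ for $n$ large. So $B_n\supset\Z^d\cap(1-\varepsilon)nK$, and the density is $|K|/(2c)^d$. \qed

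\subsection{Proof of Theorem~\ref{t:general}}

(a) The constant sequence $v_s=0$ has density $0$. Let $(v_s)$ have density $\rho$, and let $\theta\in[0,1]$. Give the cells independent Bernoulli variables $\epsilon_C$ with mean $\theta$. Apply Lemma~\ref{l:LLN} to the functions $n\mapsto\epsilon_C|\wU_n\cap C|/|C|$. Shell by shell, we can then fix the $\epsilon_C$ such that
\[
\sup_n\Big|\sum_{C\subset A_k}(\epsilon_C-\theta)\,|\wU_n\cap C|\Big|=o(2^{kd}).
\]
Keep only the ignitions in cells with $\epsilon_C=1$. By \eqref{geom}, the new confined region has volume $\theta|\wU_n|+o(f(n)^d)$. Lemmas~\ref{l:cont} and~\ref{l:cells} give $\theta\rho\in\cP(f)$.

\medskip\noindent
(b) Suppose that \eqref{SN} holds. The grid $G_n$ can be split into at most $(4f(n)/\tau(n))^d=4^d\tau(n)$ boxes with at most $\lceil\tau(n)\rceil$ vertices per side. If after time $n$ we activate one vertex in each box, then all of $G_n$ is burning at time
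\[
n'=n+(4^d+d)\lceil\tau(n)\rceil.
\]
Since $f$ and $\tau$ are non-decreasing, $4^d+d$ applications of \eqref{SN} give $f(n')/f(n)\to1$. Repeat this procedure along $n_1=1$, $n_{k+1}=n_k'$. For $n\in[n_{k+1},n_{k+2}]$ the set $B_n$ contains $Q_{n_k}\cap\Z^d$, and $f(n_{k+2})/f(n_k)\to1$. So the density is $1$.

Suppose that \eqref{SN} fails. Then there is an $\eta>0$ such that $f(n+\lceil\tau(n)\rceil)\geq(1+\eta)f(n)$ for infinitely many $n$. Fix $K\in\N$. For such $n$, split $[n,n+\lceil\tau(n)\rceil]$ into $K$ intervals with integer endpoints and lengths at most $\tau(n)/K+2$. One of them, say $[m,m+h]$, satisfies $f(m+h)\geq(1+\eta)^{1/K}f(m)$. Distinguishing between the fires lit up to time $m$ and those lit afterwards, we find for every activator sequence that
\[
\#B_{m+h}\leq(2f(m)+2h+1)^d+h(2h+1)^d.
\]
Since $h=o(f(m))$ and $\tau(n)^{d+1}=f(n)^d$, the lower density is at most
\[
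(1+\eta)^{-d/K}+K^{-(d+1)}.
\]
This is smaller than $1$ for $K$ large. \qed

\subsection{Proof of Theorem~\ref{t:planar}}\label{ss:planar}

Here $|D(x,r)|=2r^2$ and $\tau^3=f^2$. By Theorem~\ref{t:general}(a), $\cP(f)$ meets $(0,1)$ if and only if it contains a positive number.

\subsubsection{Step 1: necessity}

Let $(v_s)$ have density $\rho>0$. Let $Z_s$ be the set of $y\in\R^2$ for which $s$ is the smallest minimizer of $s'\mapsto s'+\|y-v_{s'}\|$. By the triangle inequality, if $y\in Z_s$, then the segment from $v_s$ to $y$ lies in $Z_s$. For $n>s$, let $a_{s,n}\in[0,2]$ be twice the fraction of the annulus $D(v_s,n-s)\setminus D(v_s,n-s-1)$ that lies in $Z_s$. By star-shapedness, $a_{s,n}$ is non-increasing in $n$. Since $U_n$ is the disjoint union of the sets $Z_s\cap D(v_s,n-s)$, we have, with $U_0=\emptyset$,
\begin{equation}
\delta_n:=|U_n|-|U_{n-1}|=\sum_{s<n}a_{s,n}\big(2(n-s)-1\big),\qquad
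|U_n|\geq\sum_{s<n}a_{s,n}(n-s)^2.
\end{equation}
Put $a=\sum_{s<n}a_{s,n}$. For given $a$, the sum $\delta_n$ is smallest when the weights $1,3,5,\dots$ are filled in this order. This gives $\delta_n\geq a^2/2$, and hence
\[
\delta_{n+1}\leq\delta_n+2a+2\leq\big(\sqrt{\delta_n}+\sqrt2\big)^2.
\]
Splitting the sum for $\delta_n$ at $n-s=m=\lceil\tau(n)\rceil$, we also get $\delta_n\leq2m^2+2|U_n|/m=O(\tau(n)^2)$. Since $|U_n|\sim4\rho f(n)^2$, the numbers $g_n=(\delta_n/4\rho)^{1/2}$ satisfy \eqref{gcond}.

\subsubsection{Step 2: sufficiency, choice of lifetimes}

Assume \eqref{gcond}. The sums $S_n=\sum_{m\leq n}g_m^2$ satisfy $S_n^{1/3}\sim\tau(n)$. For $n$ large they also satisfy $S_n^{1/3}-S_{n-1}^{1/3}\leq g_n^2/S_n^{2/3}\leq2L^2$. Therefore
\begin{equation}\label{taulip}
\tau(n+h)\leq2\tau(n)+4L^2h\qquad\text{for $n$ large and all }h\geq0.
\end{equation}
Let $\lambda=1/(16L^3)$. The sequence $n-\lambda g_n$ increases by at least $1/2$ per step. Define
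\[
e(s)=\max\{n\colon n-\lambda g_n\leq s\},\qquad r(s)=e(s)-s\geq0.
\]
Then $e$ is non-decreasing. We want the fire lit at time $s$ to grow freely until time $e(s)$ and to add nothing afterwards. The burnt area would then be
\begin{equation}\label{Y}
Y_n=\sum_{s\leq n}2\min\{n-s,r(s)\}^2.
\end{equation}
We have $e(s)\geq n$ if and only if $n-s\leq\lambda g_n$. So $Y_n-Y_{n-1}=2\lfloor\lambda g_n\rfloor^2$ for $n$ large. As $g_n=O(n)$,
\begin{equation}\label{Yasym}
Y_n=2\lambda^2S_n+O(n^2)\sim2\lambda^2f(n)^2.
\end{equation}
From $r(s)\leq\lambda g_{e(s)}\leq\lambda L\tau(e(s))$ and \eqref{taulip} we get, for $s$ large,
\begin{equation}\label{rbound}
r(s)\leq\tau(s)/(6L^2),\qquad\tau(e(s))\leq3\tau(s).
\end{equation}
The area $X_s=\sum_{s'\leq s}2r(s')^2$ needed by the first $s$ fires lies between $Y_s$ and $Y_{e(s)}$. Hence, for $s$ large,
\begin{equation}\label{X}
\lambda^2f(s)^2\leq X_s\leq81\lambda^2f(s)^2\leq f(s)^2.
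\end{equation}

\subsubsection{Step 3: sufficiency, choice of positions}

List the cells as $C_1,C_2,\dots$, starting with the central one and proceeding shell by shell. Let $P_i=|C_1|+\dots+|C_i|$, and assign to $C_i$ the integer interval
\[
I_i=\{s\colon P_{i-1}<X_s\leq P_i\},\qquad m_i=\#I_i.
\]
We leave finitely many initial cells empty and consider only large $i$.

Let $C_i\subset A_k$. If $s\in I_i$, then $4^{k+1}\leq P_{i-1}<f(s)^2$, so that $C_i\subset Q_s$. By \eqref{rbound} and \eqref{X}, $X_s-X_{s-1}=O(X_s^{2/3})$. Also $P_i\leq4^{k+2}$, and $|C_i|\geq4^{3k/4}$ by \eqref{jk}. So the relevant increments of $X$ are $o(|C_i|)$, and
\begin{equation}\label{fill}
m_i\to\infty,\qquad\sum_{s\in I_i}2r(s)^2\sim|C_i|.
\end{equation}
Define $\varrho_i$ by $2m_i\varrho_i^2=|C_i|$, and tile the plane with $\ell^1$-balls of radius $\varrho_i$. At most $m_i$ tiles are contained in $C_i$, and they cover a fraction $1-O(m_i^{-1/2})$ of it. Ignite their centres at distinct times in $I_i$. This defines a sequential scheme.

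Fix a large $n$ and write $\tau=\tau(n)$. Let $Y_n^i$ be the part of the sum \eqref{Y} with $s\in I_i$. We compare $Y_n^i$ with $|\wU_n\cap C_i|$. Both vanish if $\min I_i>n$. All other cells lie in $Q_n$. They have total area $O(\tau^3)$, and each has area at most $\zeta^2\tau^3$ for some $\zeta=\zeta(n)\to0$. We divide them into three classes.
\begin{itemize}
\item[(i)] \emph{Cells with $\max I_i\leq n-\tau$.} By \eqref{rbound} and \eqref{fill}, $\varrho_i\leq\tau$ and $r(s)\leq\tau$ on $I_i$. Both quantities equal $(1+o(1))|C_i|$ as $i\to\infty$. The total error is $o(\tau^3)$.
\item[(ii)] \emph{Remaining cells for which $I_i\not\subset(n-\tau,n]$, or for which $s$ or $e(s)$ varies by more than $\zeta\tau$ on $I_i$.} The function $e$ is non-decreasing and maps $(n-\tau,n]$ into $(n-\tau,n+\tau]$. So there are at most $2+3/\zeta$ such cells. Both quantities are at most $2|C_i|$, and the total error is $O(\zeta\tau^3)$.
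\item[(iii)] \emph{All other cells.} Here $r(s)$ varies by at most $2\zeta\tau$ on $I_i$, so \eqref{fill} gives $r(s)=\varrho_i+o(\tau)$. Both quantities equal $2m_i\min\{n-\min I_i,\varrho_i\}^2+m_i\,o(\tau^2)$. These $m_i$ sum to at most $\tau+1$, so the total error is $o(\tau^3)$.
\end{itemize}
In (iii) we used that any fixed finite set of cells contributes only $O(1)$, so that $i$ may be taken large. We conclude that $|\wU_n|=Y_n+o(f(n)^2)$. By \eqref{Yasym} and Lemmas~\ref{l:cont} and~\ref{l:cells}, $\lambda^2/2\in\cP(f)$. \qed

\subsection{Proof of Theorem~\ref{t:fine}}

We use the identity
\begin{equation}\label{int}
\int_{D(0,r)}(1+\|x\|)^{-(d+1)}\,dx=\omega\Big(\frac r{1+r}\Big)^d.
\end{equation}

\noindent
(a) Put $a=1+R$. Every realization of a pattern satisfies
\begin{equation}\label{pointwise}
T^{-(d+1)}\leq a^{-(d+1)}+\sum_{(x,u)\in\xi}\big[(u+\|x\|)^{-(d+1)}-a^{-(d+1)}\big]_+.
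\end{equation}
The sum has expectation $\int I(u)\,\Lambda_\xi(du)$, where the substitution $x=uy$ gives
\begin{equation}\label{Iu}
I(u)=\frac1u\int_{\R^d}\big[(1+\|y\|)^{-(d+1)}-(u/a)^{d+1}\big]_+\,dy\ \leq\ \frac{I(1)}u.
\end{equation}
By \eqref{int}, $I(1)=\omega R^{d+1}a^{-(d+1)}$. If $\cost(\xi)\leq\gamma$, then
\[
J(\xi)\leq a^{-(d+1)}\big(1+\gamma\omega R^{d+1}\big)=a^{-d}.
\]
For the lower bound, take a Poisson process of intensity $\gamma$ with all marks equal to $1$. Then
\[
\P(T\leq1+r)=1-e^{-(r/R)^d}\geq(1-e^{-1})\min\{1,(r/R)^d\}.
\]
Integrate against $(d+1)(1+r)^{-(d+2)}dr$ on $(0,\infty)$. The left-hand side gives $J(\xi)$, and the minimum gives $a^{-d}$ by \eqref{int}.

\medskip\noindent
(b) For $d=2$, take the centres of a uniformly translated lattice tiling by balls of radius $R$, with marks $1$. This pattern has cost $\gamma$, and $J=a^{-2}$ by \eqref{int}.

Conversely, suppose that $\phi(c,d)=a^{-d}$. By Lemma~\ref{l:Phi} there is a maximizer $\xi$, and it turns all inequalities in the proof of the upper bound into equalities. Since \eqref{Iu} is strict for $u>1$, all marks equal $1$. Since \eqref{pointwise} is an equality almost surely, the origin lies in at least one of the balls $D(x,R)$, $(x,1)\in\xi$, and in the interior of at most one. By stationarity, this almost surely holds at all rational points. The family of balls is locally finite, so it tiles $\R^d$. But a convex body that tiles $\R^d$ by translations is a polytope with centrally symmetric facets (McMullen~\cite{McM}). The facets of $D(0,R)$ are simplices of dimension $d-1$, so $d=2$.

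\medskip\noindent
(c) Take a uniformly translated copy of $\gamma^{-1/d}\Z^d$ with marks $1$. The balls of radius $r=\gamma^{-1/d}/2$ around its points do not overlap. By \eqref{int}, $\Phi(\gamma)\geq R^{-d}(r/(1+r))^d$. Together with (a), this proves the claim for $c\to\infty$.

For $c\downarrow0$, note that $\gamma^{-1/d}=2(d+1)^{1/d}c$. Dilate a process in the definition of $q_d$ by $\gamma^{-1/d}$ and give it marks $1$. Since $1-T^{-(d+1)}\leq(d+1)(T-1)$, we obtain
\[
1-\Phi(\gamma)\leq(d+1)\,q_d\,\gamma^{-1/d}.
\]
In particular, $q_d>0$ by (a). Conversely, let $\cost(\xi)\leq\gamma$ and fix $\varepsilon>0$. Let $\zeta$ consist of the positions of the points of $\xi$ with mark at most $1+\varepsilon$, together with an independent, uniformly translated copy of $(2\varepsilon/d)\Z^d$. Then $\zeta$ has intensity at most $(1+\varepsilon)\gamma+(d/2\varepsilon)^d$, and $\dist(0,\zeta)\leq\min\{\varepsilon,T-1\}$. Therefore
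\[
1-J(\xi)\geq\frac{d+1}{(1+\varepsilon)^{d+2}}\,\E[\dist(0,\zeta)]
\geq\frac{(d+1)\,q_d}{(1+\varepsilon)^{d+2}}\Big((1+\varepsilon)\gamma+\Big(\frac d{2\varepsilon}\Big)^d\Big)^{-1/d}.
\]
Let $\gamma\to\infty$ and then $\varepsilon\downarrow0$.

\medskip\noindent
(d) Continuity and concavity come from Lemma~\ref{l:Phi}. By (a) and (c), $\Phi<1$ and $\Phi(\gamma)\to1$ as $\gamma\to\infty$. A non-decreasing concave function with these two properties is strictly increasing. \qed

\appendix
\section{A uniform law of large numbers}\label{s:app}

The following is the Glivenko--Cantelli argument for triangular arrays.

\begin{lemma}\label{l:LLN}
Let $M_k\to\infty$. For each $k$, let $F_{k,1},\dots,F_{k,M_k}$ be independent random non-decreasing functions from $\N$ to $[0,\infty)$. Suppose that the limits $F_{k,i}(\infty)$ form a uniformly integrable family. Then $\bar F_k=M_k^{-1}\sum_iF_{k,i}$ satisfies
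\[
\sup_{n\in\N}\big|\bar F_k(n)-\E\bar F_k(n)\big|\to0\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
Truncation at level $K$ and a variance bound give, for all $n\in\N\cup\{\infty\}$,
\[
\E\big|\bar F_k(n)-\E\bar F_k(n)\big|\leq KM_k^{-1/2}+2\sup_{l,i}\E\big[F_{l,i}(\infty)\,1\{F_{l,i}(\infty)>K\}\big].
\]
So the left-hand side tends to $0$, uniformly in $n$. Let $K_0=\sup_{l,i}\E F_{l,i}(\infty)$ and $\varepsilon>0$. Split $\N$ into at most $K_0/\varepsilon+1$ intervals on each of which $\E\bar F_k$ varies by at most $\varepsilon$. By monotonicity, the deviation on such an interval exceeds the larger of the deviations at its two endpoints by at most $\varepsilon$, the last endpoint being $\infty$. A union bound over the endpoints completes the proof.
\end{proof}

\end{document}
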